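\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Orb}{\mathrm{Orb}}
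\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\title[Algebraization of formal stacks]
{Algebraization of Formal Stacks and the Moduli of Wild Orbispaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Grothendieck's algebraization theorem to proper stacks
with finite diagonal. A formal stack with an ample line bundle is
algebraizable if it is Deligne--Mumford, or if the base ring is
$F$-finite modulo every prime. No tameness is assumed, and no vector
bundle is required besides the polarization. The proof builds a
generating coherent sheaf by successive extensions and recovers a
smooth atlas from it. As an application, polarized orbispaces of
arbitrary dimension form an algebraic stack over $\Z$. So do
unpolarized orbicurves with arbitrary finite stabilizers, which
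answers a question of Bragg, Olsson and Webb.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R$ be a Noetherian ring, complete with respect to an ideal $I$,
and put $R_n=R/I^{n+1}$. A \emph{proper formal stack} over $R$ is a
sequence $\fX=\{X_n\}$ of algebraic stacks, proper over $R_n$ and with
finite diagonal, together with isomorphisms
$$
 X_{n+1}\otimes_{R_{n+1}}R_n\simeq X_n .
$$
It is \emph{algebraizable} if it is the completion
$\widehat X=\{X\otimes_RR_n\}$ of a proper $R$-stack with finite diagonal.

A line bundle on a proper stack with finite diagonal is \emph{ample} if
a positive power is pulled back from an ample line bundle on the coarse
space. A \emph{polarization} of $\fX$ is a compatible system of line
bundles $L_n$ on $X_n$ with $L_0$ ample. When the $X_n$ are schemes,
Grothendieck proved that a polarization makes $\fX$ algebraizable
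\cite[III, 5.4.5]{EGA}. We study the same problem for stacks, where
the polarization may carry no information about the stabilizers.

\subsection*{Algebraization}

An $\mathbb F_p$-algebra is \emph{$F$-finite} if its Frobenius
endomorphism is finite.

\begin{theorem}[Algebraization of polarized stacks]\label{intro:main}
Let $\fX$ be a polarized proper formal stack over $R$. Assume one of
the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The stack $X_0$ is Deligne--Mumford.
\item The ring $R/pR$ is $F$-finite for every prime $p$.
\end{enumerate}
Then there are a proper $R$-stack $X$ with finite diagonal and an ample
line bundle $L$ on $X$, unique up to isomorphism, with compatible
isomorphisms
$$
 (X,L)\otimes_RR_n\simeq(X_n,L_n).
$$
\end{theorem}

Condition (b) holds for every $\mathbb Q$-algebra and for every complete
local ring with perfect residue field. Under this condition the
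stabilizers may be arbitrary finite group schemes. The $X_n$ need not be
flat over $R_n$, and $R$ need not be excellent.
Finiteness of the diagonal cannot be weakened to properness: the
classifying stack of a nonalgebraizable formal abelian surface over
$\mathbb C[[t]]$ has coarse space $\operatorname{Spf}\mathbb C[[t]]$,
but its inertia does not algebraize.

Grothendieck's argument lifts a projective embedding by Serre vanishing.
Its analogue for stacks meets two difficulties. An embedding requires a
vector bundle on which the stabilizers act faithfully, and such a bundle
on $X_0$ need not lift. Moreover, Serre vanishing fails for wild stacks,
already for $[\mathbf P^1/(\Z/p)]$ in characteristic $p$.

We work instead with extensions of arbitrary coherent sheaves. The
formal coarse space algebraizes to a projective scheme $S$. Locally
on $\widehat S$, coherent sheaves on $\fX$ have a projective generator
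$\cP$. The obstruction to gluing local extensions lies in coherent
cohomology of $S$, where Serre vanishing is available. By induction
on closed substacks, finitely many global extensions produce a sheaf
that contains $\cP$ locally as a direct summand. The corresponding
idempotents are defined \'etale locally on $S$, and the frame bundles
of their images give an atlas. The induction needs representations of
the generic stabilizer of each closed substack. Rigidification reduces
their construction to the case of $\mu_m$-gerbes.

\subsection*{Moduli of orbispaces}

A \emph{family of orbispaces} over a scheme $B$ is a flat, proper,
finitely presented stack $X\to B$ with finite diagonal, such that the
open locus $X^\circ$ of trivial stabilizers is schematically dense in
every fiber. For fibers without embedded points, the last condition
says that the generic stabilizers are trivial. Isomorphisms of such
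families have no nontrivial $2$-automorphisms, so the families form
a stack in groupoids $\Orb$.

Let $\Orb^{\rm pol}$ classify pairs $(X,L)$, where $X$ is a family of
orbispaces and $L$ is a line bundle that is ample on every fiber.
Let $\Orb_{\le1}\subset\Orb$ be the open substack of \emph{orbicurves},
whose fibers have dimension at most one.

\begin{theorem}[Moduli of wild orbispaces]\label{intro:moduli}
The stacks $\Orb^{\rm pol}$ and $\Orb_{\le1}$ are algebraic and locally
of finite presentation over $\Z$.
\end{theorem}

Bragg, Olsson and Webb proved that tame orbicurves form an algebraic
stack, and raised the question whether tameness can be removed
\cite[Remark~7.16]{BOW}. The assertion for $\Orb_{\le1}$ answers
this question affirmatively. There is no restriction on the
singularities of the fibers.

\subsection*{Relation to previous work}

Olsson's existence theorem \cite{Olsson05} algebraizes coherent sheaves
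on a proper stack that is already algebraic. We use it throughout.
Formal deformations of the stack itself were algebraized for twisted
curves by Abramovich--Vistoli and Abramovich--Olsson--Vistoli
\cite{AV,AOV11}, and for cyclotomic stacks with a polarizing line bundle
by Abramovich--Hassett \cite{AH}. The closest earlier work is \cite{BOW},
which treats tame stacks equipped with an ample vector bundle.
Alper--Hall--Rydh prove an effectivity theorem for quotient stacks with
affine good moduli space \cite{AHR}. The stacks in all of these results
are tame or have good moduli spaces. The complex analytic counterpart
of our problem was raised by To\"en \cite[Chapitre~5]{Toen}.

For gerbes with commutative band, the problem is one of cohomology.
The \'etale case follows from Gabber's theorem \cite{Gabber}.
Flat cohomology with finite coefficients is studied by Bragg--Olsson
\cite{BO}, and formal Brauer classes by Kresch--Mathur \cite{KrM}.
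We prove the cases we need directly, without claiming novelty for them.

Two other ingredients have precedents. Gluing local extensions by
killing a class in $H^2$ is a standard way to construct vector bundles
on surfaces; see Schr\"oer--Vezzosi \cite{SV}. The relation between
faithful bundles, generators and frame bundles is developed in
\cite{EHKV,Totaro,Gross}.

\subsection*{Organization}

Section~\ref{sec:local} constructs the formal coarse space and the
local models. Sections~\ref{sec:generator} and~\ref{sec:atlas} recover
a generator and an atlas, and give a criterion for algebraization over
any $R$. Theorem~\ref{intro:main} is proved in Section~\ref{sec:gerbes},
and Theorem~\ref{intro:moduli} in Section~\ref{sec:moduli}.

\section{The formal coarse space and local models}\label{sec:local}

Conditions (a) and (b) are not assumed before Section~\ref{sec:gerbes}.
Let $X$ and $Y$ be proper stacks with finite diagonal over an adically
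complete Noetherian ring. Every nonempty closed subset of $X$ meets the
special fiber. Completion is an equivalence between coherent sheaves
on $X$ and on $\widehat X$ \cite[Theorem~1.4]{Olsson05}. It follows that
\begin{equation}\label{loc:morphisms}
 \Hom(X,Y)\simeq\Hom(\widehat X,\widehat Y).
\end{equation}
Indeed, the graph of a formal morphism is finite over
$\widehat X\times\widehat Y$, so it algebraizes. Its projection to $X$
is proper and is an isomorphism on every thickening, hence an
isomorphism. The $2$-morphisms are sections of finite morphisms and
algebraize in the same way. In particular, algebraizations are unique.

We also use that a stack of finite type with finite diagonal over a
Noetherian ring has a coarse space \cite{KeelMori} and admits a finite
surjection from a scheme \cite[Theorem~2.7]{EHKV}.

\subsection{The coarse space}

\begin{lemma}[Local presentations]\label{loc:presentation}
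Let $X$ be a stack with finite diagonal, proper and quasi-finite over
a Noetherian scheme $M$. \'Etale locally on $M$, there is a finite
syntomic surjection $W\to X$ with $W$ affine. Any such surjection lifts
to every nilpotent thickening of $X$.
\end{lemma}

\begin{proof}
Fix a closed point $s\in M$. For each point $x$ above $s$, choose a
smooth affine chart and a closed point of its fiber over the residual
gerbe of $x$. This fiber is regular. Cutting the chart by a regular
system of parameters gives, after shrinking, a quasi-finite syntomic
morphism to $X$; compare \cite[Tag 06MF]{Stacks}. Let $W$ be the
disjoint union of these slices. Over an \'etale neighborhood of $s$,
it has an open and closed subscheme that is finite over the base and
contains the fiber over $s$. This subscheme is finite over $X$, since
the diagonal is finite. Its image is open, and is all of $X$ after
shrinking the base.

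The obstruction to a flat lifting along a square-zero ideal $J$ lies
in $\Ext^2(\mathbb L_{W/X},J|_W)$ \cite[Theorem~1.4]{Olsson06}.
This group vanishes because $W$ is affine and $\mathbb L_{W/X}$ is
perfect of amplitude $[-1,0]$. A flat lifting is again finite and
syntomic.
\end{proof}

Let $S$ be a projective $R$-scheme, and put $S_n=S\otimes_RR_n$.
A \emph{formal stack over $S$} is a proper formal stack $\fX$ with
compatible quasi-finite morphisms $\pi:X_n\to S_n$.

\begin{proposition}\label{loc:coarse}
A polarized proper formal stack is a formal stack over some projective
$R$-scheme $S$. A power of the polarization is pulled back from an ample
line bundle on $S$.
\end{proposition}

\begin{proof}
Let $M$ be the coarse space of $X_0$. Consider affine \'etale $V\to M$
over which $X_0$ has a presentation as in Lemma~\ref{loc:presentation}.
Lift $X_0\times_MV$ to \'etale stacks $X_{n,V}\to X_n$, and lift the
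presentation to $\Spec B_n\to X_{n,V}$. Write $\Spec C_n$ for its fiber
square. The limits $B$ and $C$ are complete Noetherian rings and define
a finite locally free groupoid. Put
\begin{equation}\label{loc:groupoid}
 X_V=[\Spec B/\Spec C],\qquad
 A_V=\operatorname{Eq}(B\rightrightarrows C)
    =\varprojlim_n\Gamma(X_{n,V},\cO).
\end{equation}
As for any such groupoid, $B$ is integral over $A_V$ and
$X_V\to\Spec A_V$ is a universal homeomorphism.

Lift generators of the $R$-algebra $B_0$ to $B$, and choose monic
equations for them over $A_V$. The coefficients define a map from a
restricted power series algebra over $R$ to $A_V$. The ring $B$ is finite
over this algebra, since it is complete and is finite modulo $I$.
Hence $A_V$ is Noetherian and $I$-adically complete, $A_V/IA_V$ has
finite type over $R_0$, and $B$ is finite over $A_V$. The map
$V\to\Spec A_V/IA_V$ is therefore a finite universal homeomorphism.

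By topological invariance of the \'etale site, an affine \'etale
$V'\to V$ comes from an \'etale $A_V/IA_V$-algebra. Let $A'$ be its
complete flat lift to $A_V$. Base change of \eqref{loc:groupoid} to $A'$
gives a presentation over $V'$. Invariants commute with flat base
change, so $A_{V'}=A'$. Thus the schemes $\Spec(A_V\otimes_RR_n)$ glue
to algebraic spaces $N_n$ with $N_{n+1}\otimes R_n=N_n$, and we obtain
quasi-finite maps $X_n\to N_n$. Since $M\to N_n$ is a finite universal
homeomorphism, $N_n$ is proper, and it is a scheme by Chevalley's
affineness theorem.

After shrinking $V$, the polarization is trivial on $\Spec B$. The norm
of a generator trivializes a power of it on $X_V$. A common power
therefore descends to $\{N_n\}$. It is ample on $N_0$, because its
pullback to $M$ is ample. Grothendieck's theorem
\cite[III, 5.4.5]{EGA} now gives $S$.
\end{proof}

The norm argument also shows that a line bundle on a proper stack with
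finite diagonal is ample if and only if its pullback to a finite cover
by a scheme is ample.

\subsection{Coherent sheaves}

Let $\fX$ be a formal stack over $S$, and fix a very ample $\cO(1)$ on
$S$. Consider an affine \'etale $V\to S$ that maps into an open set
$S_h=\{h\ne0\}$ with $h\in H^0(S,\cO(1))$, and over which $X_0$ has a
presentation as in Lemma~\ref{loc:presentation}. We call the $I$-adic
completion $A$ of $\cO(V)$ a \emph{chart}. The map $\Spec A\to S$ is flat.
Finitely many charts cover $S_0$, and these form a faithfully flat
cover of $S$.

Construction \eqref{loc:groupoid} gives finite $A$-algebras $B,C$ and a
\emph{local model}
$$
 p:\Spec B\longrightarrow X_A=[\Spec B/\Spec C].
$$
It is the unique algebraization over $A$ of the restriction of $\fX$.
For $\cP=(p_*\cO)^\vee$, the projection formula gives
\begin{equation}\label{loc:projective}
 \Hom(\cP,\cF)=\Gamma(\Spec B,p^*\cF).
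\end{equation}
This functor is exact and faithful. Thus $\cP$ is a projective
generator of the category of coherent sheaves on $X_A$. It remains one
after base change and after restriction to a closed substack.

A map of charts $A\to A'$ is flat, and $X_{A'}=X_A\otimes_AA'$.
A coherent sheaf $\cF$ on $\fX$ is the same as a compatible family of
coherent sheaves $\cF_A$ on the local models. Kernels, images, tensor
products, duals and Fitting ideals are computed on these models.
Ascending chains of coherent subsheaves are stationary.

Resolving by sums of copies of $\cP$ shows that the $A$-modules
$\Ext^i(\cF_A,\cG_A)$ are finite and commute with flat base change.
Grothendieck's existence theorem therefore gives coherent sheaves
$E^i(\cF,\cG)$ on $S$ with
\begin{equation}\label{loc:ext}
 E^i(\cF,\cG)\otimes_{\cO_S}A=\Ext^i_{X_A}(\cF_A,\cG_A).
\end{equation}
Write $\pi_*\cF=E^0(\cO,\cF)$. We call $\Spec_S\pi_*\cO$ the
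\emph{coarse space} of $\fX$; it is finite over $S$, and $\fX$ is a
formal stack over it. When $S$ is the coarse space of $\fX$, each
$\Spec A$ is the coarse space of $X_A$.

A property holds \emph{over} an open subset of $S$, or over a point
$s\in S$, if it holds for every local model after restriction to that
subset, or after localization at $s$. The \emph{support} of $\cF$ is the
support of $E^0(\cF,\cF)$ in $S$. By \eqref{loc:ext}, the sheaf $\cF_A$
vanishes at a prime of $A$ exactly when the image of that prime lies
outside the support.

For a coherent sheaf $\cG$ on $\fX$, consider the annihilator in $A$ of
the cokernel of
\begin{equation}\label{loc:evaluation}
 \Hom(\cG_A,\cP)\otimes_A\cG_A\longrightarrow\cP.
\end{equation}
It does not depend on $\cP$, since any projective generator is a summand
of a power of any other. It commutes with flat base change, so it
defines a coherent ideal on $S$. We say that $\cG$ \emph{generates over}
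the points outside its zero locus. This condition is open on $S$, and
it may be tested at a single prime of a single chart.

\begin{lemma}[Global extensions]\label{loc:extensions}
Let $\cF,\cG$ be coherent sheaves on $\fX$. For $m\gg0$, the sheaf
$E^1(\cF,\cG)(m)$ is generated by the classes of finitely many
extensions of $\cF$ by $\cG(m)$ on $\fX$. Consequently there is a
surjection $\cF'\to\cF$ of coherent sheaves on $\fX$ for which
$E^1(\cF,\cG)\to E^1(\cF',\cG)$ is zero.
\end{lemma}

\begin{proof}
Choose $m$ such that $E^1(\cF,\cG)(m)$ is globally generated and
$H^2(S,E^0(\cF,\cG)(m))=0$. Let $e$ be a global section of the first
sheaf. The local extensions with class $e$ form a gerbe on the \'etale
site of $S_0$, banded by the completion of $E^0(\cF,\cG)(m)$. By the
theorem on formal functions, this completion has vanishing $H^2$.
Hence $e$ is the class of a global extension. Take $\cF'$ to be the
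fiber product over $\cF$ of the extensions attached to finitely many
generators.
\end{proof}

\subsection{Faithful vector bundles}

A vector bundle is \emph{faithful} if the stabilizer group scheme of
every geometric point acts faithfully on the fiber. The bundle $\cP$ is
faithful, because the stabilizers act freely on the fibers of $p$.

The inertia $\mathcal I\to\fX$ is finite. For a coherent sheaf $\cE$, let
\begin{equation}\label{loc:kernel}
 \mathcal K(\cE)\subset\mathcal I
\end{equation}
be the closed substack defined by the functions $g\mapsto\xi(gv-v)$,
where $v$ and $\xi$ are local sections of $\cE$ and $\cE^\vee$.
Where $\cE$ is locally free, this is the kernel of the action.
There $\cE$ is faithful exactly when the ideal of the identity section
in $\mathcal K(\cE)$ vanishes. Using also the Fitting ideals of $\cE$,
we see that the points over which $\cE$ is a faithful vector bundle of
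given rank form an open subset of $S$.

\begin{lemma}\label{loc:faithful}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $G$ be a finite group scheme of order at most $a$ over a field
$k$, and let $E$ be a finite-dimensional representation with kernel $K$.
Then $\cO(G/K)$ is a direct summand of a finite sum of copies of
$(k\oplus E)^{\otimes a}$.
\item Let $A'$ be a localization of a chart $A$, and let $\cE$ be a
faithful vector bundle on $X_A\otimes_AA'$. If $a$ bounds the orders of
the stabilizers, then $(\cO\oplus\cE)^{\otimes a}$ generates the category
of coherent sheaves on this stack.
\end{enumerate}
\end{lemma}

\begin{proof}
The finite scheme $G/K$ is closed in the space of endomorphisms of $E$.
Thus the matrix coefficients generate $\cO(G/K)$ as an algebra, and
products of at most $a$ of them span it. This gives an equivariant
surjection from a sum of copies of $(k\oplus E)^{\otimes a}$. It splits,
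since the regular representation of a finite group scheme is a
projective generator \cite[I.8]{Jantzen}.

For (ii), put $\cQ=(\cO\oplus\cE)^{\otimes a}$. Let $x$ be a geometric
point with values in $k$ and stabilizer $G$. Then $BG$ is closed in
$X_A\otimes_Ak$. The sheaf $\cQ^\vee\otimes\cP$ is a module over
$p_*\cO$, hence a direct image from an affine scheme. Therefore
$$
 \Hom(\cQ,\cP)\otimes_{A'}k\longrightarrow\Hom_G(\cQ_x,\cP_x)
$$
is surjective, where the subscript denotes the fiber. By (i), the
evaluation map \eqref{loc:evaluation} for $\cQ$ is surjective at $x$.
Nakayama's lemma completes the proof.
\end{proof}

\section{Recovery of a generating sheaf}\label{sec:generator}

\subsection{Generic stabilizers}

Call a nonempty formal stack \emph{integral} if the product of two
nonzero coherent ideals is nonzero. Its local models need not be
irreducible or reduced.

\begin{lemma}\label{gen:integral}
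Let $\fZ$ be integral, with coarse space $S$. Then $S$ is integral, and
every nonzero coherent ideal on $\fZ$ is the unit ideal over the generic
point $\eta$ of $S$. Every coherent sheaf is locally free over a
nonempty open subset of $S$. The inverse image of such a subset is
schematically dense in every local model.
\end{lemma}

\begin{proof}
Nonzero ideals on $S$ pull back to nonzero ideals on $\fZ$, so $S$ is
integral. If the support of $\cO/\cJ$ contains $\eta$, it is all of $S$.
Each $Z_A\to\Spec A$ is a homeomorphism, so $\cJ$ is then nilpotent,
hence zero. Applying this to Fitting ideals gives local freeness.
Finally, the functions vanishing over a nonempty open subset form a
coherent ideal annihilated by a nonzero ideal, and are therefore zero.
\end{proof}

In particular, the inertia is flat over $\eta$, so $Z_A\to\Spec A$ is a
gerbe there. By a \emph{generic point} of $\fZ$ we mean a geometric
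point $x:\Spec k\to Z_A$ lying over a minimal prime $\fp$ of a chart.
By flatness, $\fp$ lies over $\eta$. Thus $Z_A\otimes_Ak=BG$, where $G$
is the stabilizer of $x$. We consider the following condition on $\fZ$.
\begin{enumerate}[label=\textup{(U)}]
\item There are a generic point $x$ and a coherent sheaf $\cE$ on $\fZ$
such that the kernel of $G$ on $\cE_x$ is unipotent.
\end{enumerate}

\begin{lemma}[Removal of a unipotent kernel]\label{gen:unipotent}
If an integral formal stack $\fZ$ satisfies \textup{(U)}, then some
coherent sheaf on $\fZ$ generates over $\eta$.
\end{lemma}

\begin{proof}
Choose $\cE$ whose kernel $K\subset G$ has the least possible order.
Taking direct sums shows that $K$ is unipotent and acts trivially on
the fiber of every coherent sheaf on $\fZ$. We prove that $K=1$.
By Lemma~\ref{loc:faithful}(i), there is a coherent sheaf $\cQ$ on $\fZ$
such that $\cO(G/K)$ is a direct summand of $\cQ_x$.

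We first show that
\begin{equation}\label{gen:base-change}
 E^1(\cO,\cQ)\otimes_{\cO_S}k\simeq H^1(G,\cQ_x).
\end{equation}
Choose a resolution $\cP_\bullet\to\cO$ on $Z_A$ by sums of copies of
$\cP$, and put $C^\bullet=\Hom(\cP_\bullet,\cQ_A)_\fp$. Over the Artinian
local ring $A_\fp$, the stack is flat and $\cQ$ is locally free.
By \eqref{loc:projective}, $C^\bullet$ consists of finite free modules,
and $C^\bullet\otimes k$ computes $H^*(G,\cQ_x)$. The modules
$$
 H^i(C^\bullet)=E^i(\cO,\cQ)_\eta\otimes_{k(\eta)}A_\fp
$$
are free as well. Over an Artinian local ring, a free submodule of a
finite free module is a direct summand. Induction from degree zero shows
that all cycles and boundaries of $C^\bullet$ are direct summands.
Its cohomology therefore commutes with base change, which proves
\eqref{gen:base-change}.

By Lemma~\ref{loc:extensions}, the space $H^1(G,\cQ_x)$ is spanned by
fibers of extensions on $\fZ$. The group $K$ acts trivially on these
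fibers. Hence inflation $H^1(G/K,\cQ_x)\to H^1(G,\cQ_x)$ is surjective.
On the summand $\cO(G/K)$, Shapiro's lemma identifies this map with
$$
 0\longrightarrow H^1(K,k)=\Hom(K,\mathbb G_a).
$$
A nontrivial unipotent group scheme has a nonzero homomorphism to
$\mathbb G_a$, so $K=1$. By Lemma~\ref{loc:faithful}(ii), a sheaf
$(\cO\oplus\cE)^{\otimes a}$ generates at $\fp$, and hence over $\eta$.
\end{proof}

\subsection{Induction on closed substacks}

\begin{proposition}[Recovery of a generator]\label{gen:generator}
Let $\fX$ be a formal stack over $S$. If every integral closed substack
of $\fX$ satisfies \textup{(U)}, then some coherent sheaf on $\fX$
generates over all of $S$.
\end{proposition}

\begin{proof}
Fix a chart $A$ over $S_h$, with projective generator $\cP$. Call a
coherent sheaf $\cN$ on $X_A$ \emph{effaceable} if every coherent sheaf
$\cF$ on $\fX$ admits a surjection $\cF'\to\cF$ on $\fX$ such that
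$$
 \Ext^1_{X_A}(\cF_A,\cN)\longrightarrow\Ext^1_{X_A}(\cF'_A,\cN)
$$
is zero. Restrictions of coherent sheaves on $\fX$ are effaceable by
Lemma~\ref{loc:extensions}. An extension of two effaceable sheaves is
effaceable: apply the definition first to the quotient and then to the
subsheaf.

\emph{Effaceability.}
We claim that $\cP\otimes\cE_A$ is effaceable for every coherent sheaf
$\cE$ on $\fX$. Otherwise choose a counterexample whose annihilator
$\cJ$ is maximal among the annihilators of counterexamples. Suppose
$\cJ_1\cJ_2\subset\cJ$, where both ideals $\cJ_i$ strictly contain $\cJ$.
The outer terms of
$$
 0\longrightarrow\cJ_2\cE\longrightarrow\cE
 \longrightarrow\cE/\cJ_2\cE\longrightarrow0
$$
have larger annihilators, and tensoring with $\cP$ is exact. This
contradicts the choice of $\cE$. Thus $\fZ=V(\cJ)$ is integral.

Let $\zeta\in S$ be the image of the generic point of the coarse space
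of $\fZ$. Since $\cE_A\ne0$, we have $\zeta\in S_h$. The largest subsheaf
of $\cE$ that vanishes over $\zeta$ has annihilator larger than $\cJ$.
Passing to the quotient, we may assume that this subsheaf is zero.

Lemma~\ref{gen:unipotent} gives a coherent sheaf $\cG$ on $\fZ$ that
generates over $\zeta$. Put $\cN=\cP\otimes\cE_A$. Over $\zeta$, the sheaf
$\cE$ is locally free on $\fZ$. Hence $\cN$ is projective on
$Z_A\otimes\cO_{S,\zeta}$, and is a direct summand there of some
$\cG^{\oplus b}$. Clearing denominators gives
\begin{equation}\label{gen:factor}
 \cN\xrightarrow{\ \varphi\ }\cG_A^{\oplus b}
 \xrightarrow{\ \psi\ }\cN,\qquad
 \psi\varphi=f=f_0/h^m,
\end{equation}
with $f_0\in H^0(S,\cO(m))$ and $f_0(\zeta)\ne0$. The map
$f_0:\cE(-m)\to\cE$ is injective, and its cokernel has annihilator
larger than $\cJ$. We therefore have an exact sequence
$$
 0\longrightarrow\cN\xrightarrow{\ f\ }\cN
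 \longrightarrow\cN/f\cN\longrightarrow0
$$
whose last term is effaceable.

Given $\cF$, choose $\cF'\to\cF$ for $\cN/f\cN$, and then
$\cF''\to\cF'$ for $\cG_A^{\oplus b}$. The pullback to $\cF'$ of a
class in $\Ext^1(\cF_A,\cN)$ has the form $fe'$. By \eqref{gen:factor},
it equals $\psi_*\varphi_*e'$, and $\varphi_*e'$ vanishes on $\cF''$.
Thus $\cN$ is effaceable. This contradiction proves the claim.

\emph{The generator.}
Let $s\in S$ be a closed point with ideal $\mathfrak m$, and choose
$A$ with $s$ in its image. The fiber $X_s$ is an algebraic stack over
$k(s)$. By Lemma~\ref{loc:presentation} and \eqref{loc:projective}, it has
a coherent sheaf that generates after every base change. A finite sum
$\cF$ of copies of this sheaf is coherent on $\fX$ and admits a
surjection
$$
 \cF_A\longrightarrow\cP/\mathfrak m\cP.
$$
The obstruction to lifting it to $\cP$ lies in
$\Ext^1(\cF_A,\mathfrak m\cP)$. The sheaf
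$\mathfrak m\cP=\cP\otimes(\mathfrak m\cO_\fX)_A$ is effaceable.
Hence there are a surjection $\cF'\to\cF$ on $\fX$ and a map
$\cF'_A\to\cP$ that is surjective modulo $\mathfrak m$.
By Nakayama's lemma, $\cF'$ generates over $s$, and therefore over a
neighborhood of $s$. Finitely many such neighborhoods cover $S$.
Take the direct sum of the corresponding sheaves.
\end{proof}

\section{Algebraization from a generator}\label{sec:atlas}

In this section $\fX$ is a formal stack over its coarse space $S$.

\begin{proposition}[Recovery of an atlas]\label{atl:atlas}
If a coherent sheaf $\cG$ on $\fX$ generates over all of $S$, then $\fX$
is algebraizable.
\end{proposition}

\begin{proof}
\emph{Faithful bundles on \'etale neighborhoods.}
Fix a closed point $s\in S$. Choose a chart $A$, coming from $V\to S$,
and a point $v\in V$ over $s$. After replacing $\cG$ by a finite sum of
copies, $\cP$ is the image of an idempotent
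$$
 e\in\Lambda\otimes_{\cO_S}A,\qquad \Lambda=E^0(\cG,\cG).
$$
Idempotents lift from the closed fiber of a finite, possibly
noncommutative, algebra over a henselian local ring. After replacing
$(V,v)$ by an \'etale neighborhood, there is thus an idempotent
$e'\in\Lambda(V)$ that agrees with $e$ in $\Lambda\otimes k(v)$.
The element $ee'+(1-e)(1-e')$ is invertible over the local ring of $A$
at $v$, and conjugates $e'$ to $e$. The image of $e'$ is therefore
isomorphic to $\cP$ over this local ring.

By Zariski's main theorem, $V$ is open in a scheme $T$ finite over $S$.
Choose $\sigma\in H^0(T,\cO(m))$ with $v\in U=T_\sigma\subset V$.
For $j\gg0$, the section $\sigma^je'$ extends over $T$ and defines a map
$$
 \cG_T\longrightarrow\cG_T(jm)
$$
on $\fX_T=\fX\times_ST$. Its image $\cE$ is coherent on all of $\fX_T$,
and is a faithful vector bundle over $v$, say of rank $r$. This
condition is open on $T$. Shrinking the affine scheme $U$, we may assume
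that it holds over $U$.

\emph{The algebra of frames.}
We use ind-objects of the category of coherent sheaves. They restrict
to quasi-coherent sheaves on the local models and on the $X_n$.
The functor $\pi_*$ extends to them and takes values in quasi-coherent
sheaves on the base. Form the ind-coherent algebra
$$
 \Sym\bigl(\cE^{\oplus r}\oplus(\cE^\vee)^{\oplus r}\bigr)\Big/
 \Bigl(\sum_{i=1}^rw^{(i)}\xi^{(i)}-\xi(w)\Bigr)
$$
on $\fX_T$. Here $w$ and $\xi$ range over local sections of $\cE$ and
$\cE^\vee$, and the superscript indicates the summand. Tensor it with
the pullback of the quasi-coherent $\cO_T$-algebra defining $U$, and push
forward along the finite map $\fX_T\to\fX$.

On any local model $X_A$, the spectrum of the resulting algebra
classifies factorizations of the identity of $\cE$ through $\cO^r$ over
$X_A\times_SU$. It is thus the frame bundle of $\cE$, and is smooth over
$X_A$. By faithfulness it is an algebraic space. It has a finite flat
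cover by the frame bundle over the affine scheme $\Spec B\times_SU$,
so it is affine.

The images of finitely many $U$ cover $S$. Let $\cB$ be the product of
the corresponding algebras. For every chart,
\begin{equation}\label{atl:local-atlas}
 \Spec_{X_A}\cB_A\longrightarrow X_A
\end{equation}
is a smooth affine surjection of finite type from an affine scheme.

\emph{The groupoid.}
Define a simplicial $S$-scheme by
$$
 W_q=\Spec_S\pi_*\bigl(\cB^{\otimes(q+1)}\bigr).
$$
By \eqref{loc:ext}, its base change to any chart is the \v Cech nerve of
\eqref{atl:local-atlas}. Faithfully flat descent shows that $W_\bullet$
is the nerve of a smooth groupoid of finite type over $S$. The quotient
$X=[W_0/W_1]$ satisfies $X\times_S\Spec A\simeq X_A$. Again by descent,
it is proper over $S$ and has finite diagonal.

Finally, the \v Cech nerve of $\Spec_{X_n}(\cB|_{X_n})\to X_n$ has a
natural map to $W_\bullet\otimes_RR_n$. This map is an isomorphism on
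every chart, and is compatible with change of $n$. Hence
$\widehat X\simeq\fX$.
\end{proof}

By a \emph{projective cover} of $\fX$ we mean a projective $R$-scheme
$T$ and a morphism $\widehat T\to\fX$ such that the induced morphism
$T\to S$ is surjective.

\begin{theorem}[Criterion for algebraization]\label{atl:criterion}
The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The formal stack $\fX$ is algebraizable.
\item It has a projective cover.
\item Every integral closed substack of $\fX$ satisfies \textup{(U)}.
\end{enumerate}
\end{theorem}

\begin{proof}
A finite cover of an algebraization by a scheme gives (i)$\Rightarrow$(ii).
Propositions~\ref{gen:generator} and~\ref{atl:atlas} give
(iii)$\Rightarrow$(i).

Assume (ii). By \eqref{loc:morphisms}, the cover induces proper
surjections $g_A:T\times_S\Spec A\to X_A$. The inverse image in
$\widehat T$ of a closed substack algebraizes, and is a projective cover
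of that substack. It therefore suffices to prove (U) when $\fX$ is
integral. Replace $T$ by the closure of a closed point of its generic
fiber over $S$. Then $g_A$ is finite and surjective over $\eta$.
The sheaves $g_{A*}\cO$ commute with flat base change and define a
coherent sheaf on $\fX$. Its fiber at a generic point $x$ is the
coordinate ring of the nonempty finite scheme $g_A^{-1}(x)$.
The stabilizer acts freely on this scheme, since the source of $g_A$
is a scheme. It therefore acts faithfully on the coordinate ring.
\end{proof}

\begin{corollary}\label{atl:dense}
Let $\cE$ be a coherent sheaf on $\fX$. Suppose that, for a covering
family of charts, $\cE_A$ is a faithful vector bundle on a schematically
dense open substack of $X_A$. Then $\fX$ is algebraizable.
\end{corollary}

Taking $\cE=\cO$, the corollary applies whenever the locus of trivial
stabilizers is schematically dense in the local models.

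\begin{proof}
Let $\fZ=V(\cJ)$ be an integral closed substack, and choose one of the
given charts with $Z_A\ne\emptyset$. Put $\cG=(\cO\oplus\cE)^{\otimes a}$
with $a$ large. By Lemma~\ref{loc:faithful}(ii), $\cP$ is a summand of a
sum of copies of $\cG_A$ at each point of the dense open subset.
Generators of $\Hom(\cP,\cG_A)$ therefore give a map
$\cP\to\cG_A^{\oplus b}$ that is injective there. By schematic density
it is injective everywhere. The Artin--Rees lemma gives $c$ with
$$
 \cP\cap\cJ^c\cG_A^{\oplus b}\subset\cJ\cP.
$$
Hence $\cP/\cJ\cP$ has a finite filtration whose graded pieces are
subquotients of $(\cE'_A)^{\oplus b}$, where
$$
 \cE'=\bigoplus_{i<c}\cJ^i\cG/\cJ^{i+1}\cG
$$
is a coherent sheaf on $\fZ$.

Localize at a minimal prime $\fp$ of $\Gamma(Z_A,\cO)$. All these sheaves
then have finite length. Every composition factor of $\cE'_\fp$ occurs
in $\cE'\otimes k(\fp)$, so the same is true of every composition factor
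of $(\cP/\cJ\cP)\otimes k(\fp)$. Let $x$ be a geometric point over $\fp$,
and let $K$ be the kernel of its stabilizer on $\cE'_x$. The faithful
representation $\cP_x$ has a filtration on whose graded pieces $K$ acts
trivially. Thus $K$ is unipotent, and Theorem~\ref{atl:criterion} applies.
\end{proof}

\section{Gerbes and the algebraization theorem}\label{sec:gerbes}

\subsection{Commutative bands}

Let $T$ be a projective $R$-scheme, and let $C$ be a finite locally free
commutative group scheme over $T$. A \emph{formal $C$-gerbe} is a
compatible system of fppf gerbes on the $T_n$, banded by $C$. It is a
formal stack with coarse space $T$. If it is algebraizable as a stack,
its algebraization is a $C$-gerbe. Indeed, faithful flatness of the
structure map and of its diagonal can be checked on the thickenings,
and the identification of the inertia with $C$ is an isomorphism of
coherent algebras. In particular, the local models are $C$-gerbes.

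By Theorem~\ref{atl:criterion}(ii), a formal gerbe is algebraizable if
its restrictions to the reduced irreducible components of $T$ are.
We shall use Gabber's theorem \cite{Gabber}, together with proper base
change, in the form
\begin{equation}\label{ger:gabber}
 R\Gamma(T_{\text{\'et}},\cF)\simeq
 R\Gamma(T_{0,\text{\'et}},\cF|_{T_0}).
\end{equation}
Here $\cF$ is any bounded complex of abelian sheaves with torsion
cohomology, and restriction means inverse image of abelian sheaves.

\begin{lemma}[Multiplicative bands]\label{ger:mu}
Under condition \textup{(b)} of Theorem~\ref{intro:main}, every formal
$\mu_m$-gerbe over a projective $R$-scheme $T$ is algebraizable.
\end{lemma}

\begin{proof}
By Noetherian induction, we may assume that $T$ is integral and that
the lemma holds, for all $m$, on every closed subscheme with smaller
support. We may also assume $I\cO_T\ne0$.

\emph{The case $m\ne0$ on $T$.}
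Put $J=mI\cO_T$ and $W=V(J)\subsetneq T$. Gerbes banded by $\mu_m$ are
classified by the second \'etale hypercohomology of the complex
$$
 K_T=[\cO_T^\times\xrightarrow{\ m\ }\cO_T^\times]
$$
in degrees $0$ and $1$. Formal gerbes are classified in the same way by
$$
 K_{\widehat T}=R\varprojlim_nK_{T_n}
 =[\cO_{\widehat T}^\times\xrightarrow{\ m\ }\cO_{\widehat T}^\times].
$$
The second equality holds because the transition maps on units are
surjective with coherent kernels. By \eqref{ger:gabber}, we may compute
the cohomology of all these complexes on $T_0$.

On $T_0$, both $K_T\to K_W$ and $K_{\widehat T}\to K_{\widehat W}$ are
surjective, with kernel of the form $[1+J\xrightarrow{m}1+J]$.
In both settings $m$ is a nonzerodivisor, and
$$
 (1+mx)^m=1+m^2\bigl(x+x^2u(x)\bigr),\qquad u\in\Z[x].
$$
By Hensel's lemma, $x\mapsto x+x^2u(x)$ is a bijection of $I\cO$.
Thus the $m$th power maps $1+J$ isomorphically onto $1+mJ$.
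Since $J^2\subset mJ$, the two kernels are quasi-isomorphic to
$(J/mJ)[-1]$ and to its completion, respectively. The sheaf $J/mJ$ is
both torsion and coherent. By \eqref{ger:gabber} and the theorem on
formal functions, the map between the two kernels is an isomorphism on
cohomology.

The induction hypothesis says that $H^2(K_W)\to H^2(K_{\widehat W})$ is
surjective. The four lemma now shows that
$H^2(K_T)\to H^2(K_{\widehat T})$ is surjective.

\emph{The case $m=0$ on $T$.}
Now $T$ has characteristic $p$. Write $m=qm'$, where $q$ is a power of
$p$ and $p\nmid m'$. The gerbe is the fiber product of a $\mu_q$-gerbe
$\fG=\{G_n\}$ and a $\mu_{m'}$-gerbe. The second factor has a projective
cover by the first case, so it suffices to find one for $\fG$.

The absolute $q$th power Frobenius of $G_n$ is trivial on the inertia.
It therefore factors through compatible morphisms $T_n\to G_n$ lying
over the Frobenius of $T_n$. Let $T'$ be the scheme $T$, regarded as a
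$T$-scheme through the $q$th power Frobenius. It is finite over $T$ by
condition (b). The subschemes $T'\otimes_RR_j$ and $T_n$ are cofinal,
so we obtain a projective cover $\widehat{T'}\to\fG$.
\end{proof}

\begin{lemma}[General commutative bands]\label{ger:abelian}
A formal $C$-gerbe $\fG$ over $T$ is algebraizable if $C$ is \'etale or
if condition \textup{(b)} holds.
\end{lemma}

\begin{proof}
If $C$ is \'etale, the formal gerbe is determined by its restriction
to $T_0$, and \eqref{ger:gabber} applies.

Assume (b). We may take $T$ integral, with generic point $\eta$.
Let $D\to T$ be the Cartier dual of $C$, and let $m$ be its order.
The universal character $C_D\to\mu_m$ maps $\fG_D$ to a formal
$\mu_m$-gerbe over $D$. By Lemma~\ref{ger:mu}, this is the completion
of a $\mu_m$-gerbe $H\to D$.

Since $D_\eta$ is Artinian, Lemma~\ref{loc:presentation} gives a finite
flat cover of $H_\eta$ by a scheme. The weight-one part of its structure
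sheaf is a vector bundle of everywhere positive rank on $H_\eta$.
Extend it to a coherent sheaf of weight one on $H$. Pull this sheaf back
to $\fG_D$ and push it forward to a sheaf $\cE$ on $\fG$.
Over a nonempty open subset of $T$, the sheaf $\cE$ is locally free of
positive rank over $\cO_D$, and $C$ acts by the tautological embedding
into the units of $\cO_D$. Thus $\cE$ is a faithful vector bundle there.
The local models are flat over $T$, so Corollary~\ref{atl:dense} applies.
\end{proof}

\subsection{Reduction to the center}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
By Proposition~\ref{loc:coarse}, $\fX$ is a formal stack over its
projective coarse space $S$. Conditions (a) and (b) pass to closed
substacks. By Theorem~\ref{atl:criterion}, it suffices to construct a
projective cover when $\fX$ is integral.

\emph{Flattening the center.}
Let $\cE=\cO_{\mathcal I}$ be the coherent algebra of the inertia, and
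let $\mathcal K=\mathcal K(\cE)$ be as in \eqref{loc:kernel}. Let $\cJ$ be
the product of the first nonzero Fitting ideals of $\cE$ and
$\cO_{\mathcal K}$. By Lemma~\ref{gen:integral}, the complement of
$V(\cJ)$ is schematically dense in every local model. On this complement
both sheaves are locally free. The inertia acts on $\cE$ by conjugation,
so there $\mathcal K$ is its center.

Let $X'_A\to X_A$ be the blow-up of $\cJ$. The strict transforms of
$\cE$ and $\cO_{\mathcal K}$ are locally free \cite[I, 5.4.3]{RG};
denote them by $\cE'$ and $\cO_{C'}$. The inertia of $X'_A$ is closed in
the pullback of $\mathcal I$, and agrees with it off the exceptional
divisor. It therefore contains $C'$. By flatness and schematic density,
$C'$ is a commutative subgroup stack and acts trivially on $\cE'$.

Rigidification along $C'$ \cite[Theorem~A.1]{AOV08} gives a gerbe
$$
 X'_A\longrightarrow Y_A
$$
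that divides each stabilizer by $C'$. The stack $Y_A$ is proper over $A$
and has finite diagonal. The bundle $\cE'$ descends to $Y_A$, and is
faithful on a schematically dense open substack.

\emph{The rigidified stack.}
These constructions commute with maps of charts. Their reductions
therefore glue to proper formal stacks
$$
 \fX\longleftarrow\fX'\longrightarrow\fY.
$$
The tautological line bundle of the blow-up, twisted by a high power of
$\cO_S(1)$, polarizes $\fX'$; this can be checked on a finite cover of
$X_0$ by a scheme. Proposition~\ref{loc:coarse} gives a projective
coarse space $S'\to S$ for $\fX'$, which is also that of $\fY$.
By \eqref{loc:morphisms}, $Y_A$ maps to $S'\times_S\Spec A$, and the local
models of $\fY$ for charts lying over $A$ are flat base changes of $Y_A$.
Corollary~\ref{atl:dense} now gives an algebraization $Y$ of $\fY$.

\emph{The cover.}
Choose a finite surjection $T\to Y$ from a scheme. Then $T$ is projective
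over $R$ and surjects onto $S$. The gerbe
$$
 \fG=\fX'\times_\fY\widehat T\longrightarrow\widehat T
$$
has finite locally free commutative inertia. This inertia descends to
$\widehat T$ and algebraizes to a group scheme $C$ over $T$.
Under condition (a), $C$ is unramified over $T_0$, and hence \'etale over
$T$. In either case, Lemma~\ref{ger:abelian} shows that $\fG$ is
algebraizable. A projective cover of $\fG$ is then a projective cover
of $\fX$.

This proves algebraizability. Uniqueness follows from
\eqref{loc:morphisms}. The polarization algebraizes by the existence
theorem for coherent sheaves, and is ample by the last assertion of
Proposition~\ref{loc:coarse}.
\end{proof}

\begin{remark}
Condition (b) is used only for the Frobenius cover in
Lemma~\ref{ger:mu}. We do not prove Theorem~\ref{intro:main} when both
(a) and (b) fail. Theorem~\ref{atl:criterion} and
Corollary~\ref{atl:dense} remain valid in that case.
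\end{remark}

\section{Moduli of orbispaces}\label{sec:moduli}

For a family of orbispaces, $X^\circ$ is schematically dense in $X$
\cite[IV, 11.10.10]{EGA}. A section of the finite inertia is trivial on
$X^\circ$, hence everywhere. Thus isomorphisms of families have no
nontrivial $2$-automorphisms, as asserted in the introduction.

\begin{lemma}[Open conditions]\label{mod:open}
Let $X\to B$ be flat and proper with finite diagonal, where $B$ is a
Noetherian scheme, and let $L$ be a line bundle on $X$. The points
$b\in B$ for which $X_b^\circ$ is schematically dense in $X_b$ form an
open subset. So do the points for which $L_b$ is ample.
\end{lemma}

\begin{proof}
On a smooth chart, the first condition holds at a point $w$ exactly when
the ideal of $X\setminus X^\circ$ contains a function that is a
nonzerodivisor on the fiber at $w$. By flatness, this function is a
nonzerodivisor on all fibers near $w$ \cite[IV, 11.3.8]{EGA}.
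The condition therefore fails on a closed subset of $X$, whose image in
$B$ is closed. For ampleness, pass to a finite cover of $X$ by a scheme
and apply \cite[III, 4.7.1]{EGA}.
\end{proof}

We use Hall's form of Artin's criterion \cite[Theorem~A]{Hall17}.
A functor on modules is \emph{coherent} if it is the cokernel of a map
$\Hom(M_1,-)\to\Hom(M_2,-)$. Coherent functors are closed under kernels,
cokernels and extensions. An \'etale stack $\mathcal M$ over $\Z$ is
algebraic and locally of finite presentation if it has the following
properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item It commutes with filtered colimits of rings.
\item For a surjection $A'\to A$ with nilpotent kernel and any ring map
$B\to A$,
$$
 \mathcal M(B\times_AA')\simeq
 \mathcal M(B)\times_{\mathcal M(A)}\mathcal M(A').
$$
\item For a complete Noetherian local ring $(R,\mathfrak m)$ with finite
residue field,
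$\mathcal M(R)\simeq\varprojlim\mathcal M(R/\mathfrak m^{n+1})$.
\item For an object over a finitely generated ring, the functors of
infinitesimal automorphisms and deformations are coherent, and there is
an obstruction theory in finitely many steps with values in coherent
functors.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{intro:moduli}]
Algebraic stacks and line bundles satisfy \'etale descent, so
$\Orb^{\rm pol}$ and $\Orb_{\le1}$ are stacks. Property (1) follows from
the limit theorems for finitely presented stacks
\cite[Appendix~B]{Rydh}, Lemma~\ref{mod:open}, and upper semicontinuity
of fiber dimension.

\emph{Homogeneity.}
Let $X'$ over $A'$ and $Y$ over $B$ be families with a common
restriction $X$ over $A$. The map $X\to Y$ is affine, and $X\to X'$ is a
nilpotent thickening. Their pushout $Y'$ exists and has structure sheaf
$\cO_Y\times_{\cO_X}\cO_{X'}$ \cite[Appendix~A]{Hall17}. Flat modules
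over a fiber product of rings of this form are equivalent to compatible
pairs of flat modules. Hence $Y'$ is flat and finitely presented over
$B\times_AA'$ and restricts to $X'$ and $Y$. Conversely, every flat
family is the pushout of its restrictions. Line bundles glue in the
same way. The remaining conditions are inherited from $Y$, since
$Y\to Y'$ is a nilpotent thickening. This proves (2).

\emph{Effectivity.}
A ring $R$ as in (3) satisfies condition (b). By
Theorem~\ref{intro:main}, a compatible system of polarized families
algebraizes to a pair $(X,L)$. The local criterion for flatness and
properness make $X$ flat over $R$. Lemma~\ref{mod:open} shows that it is
a family of orbispaces. Full faithfulness follows from
\eqref{loc:morphisms} and the existence theorem for coherent sheaves.

For a compatible system of orbicurves, we construct a polarization.
The coarse space of $X_0$ is a projective scheme of dimension at most
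one, and contains $X_0^\circ$ as a dense open subset. On each
one-dimensional component choose a closed point of $X_0^\circ$ that is
not an associated point. Choose a nonzerodivisor in the maximal ideal
of each of these points. Lifting these elements successively gives
compatible effective Cartier divisors $D_n\subset X_n^\circ$ with finite
support. They are closed in $X_n$, and $D_0$ is an ample divisor on the
coarse space. Thus the $\cO_{X_n}(D_n)$ form a polarization, and the
preceding argument proves (3).

\emph{Deformations and obstructions.}
Let $f:X\to\Spec A$ be a family, with $A$ finitely generated over $\Z$.
For an $A$-module $M$, put
$$
 T^i(M)=\Ext^i(\mathbb L_{X/A},f^*M),\qquad
 H^i(M)=H^i(X,f^*M).
$$
For a flat proper morphism of finite presentation, the functor
$M\mapsto\Hom(K,f^*M)$ is coherent for every complex $K$ with
quasi-coherent cohomology \cite[Theorem~C]{Hall14}. This result requires
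no tameness, and shows that all $T^i$ and $H^i$ are coherent.

The infinitesimal automorphisms and deformations of $X$ are given by
$T^0$ and $T^1$. For a square-zero extension $A'\to A$ with kernel $M$,
the obstruction to lifting $X$ lies in $T^2(M)$. It is the product of
the class of the extension with the Kodaira--Spencer class, and is
natural in $M$ \cite{Aoki,Pridham}. This proves (4) for $\Orb_{\le1}$.

Once a lifting of $X$ is fixed, the automorphisms, liftings and
obstruction for $L$ are governed by $H^0$, $H^1$ and $H^2$. We obtain an
exact sequence of functors
$$
 0\to H^0\to\operatorname{Aut}_{(X,L)}\to T^0\to H^1
 \to\operatorname{Def}_{(X,L)}\to T^1\xrightarrow{\ \delta\ }H^2,
$$
where $\delta$ assigns to a deformation of $X$ the obstruction to
lifting $L$. Hence $\operatorname{Aut}_{(X,L)}$ and
$\operatorname{Def}_{(X,L)}$ are coherent. If the obstruction for $X$
vanishes, choose a lifting of $X$. The obstruction to lifting $L$ has a
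class in $\operatorname{coker}\delta(M)$ that is independent of this
choice and natural in $M$. It vanishes exactly when the pair lifts.
Thus $T^2$ and $\operatorname{coker}\delta$ give a coherent obstruction
theory in two steps. This proves (4) for $\Orb^{\rm pol}$.
\end{proof}

\end{document}
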